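\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\D{\mathbb D}
\newcommand\Half{\mathbb H}
\newcommand\U{\mathbb U}
\newcommand\C{\mathbb C}
\newcommand\Prob{\mathbf P}
\newcommand\E{\mathbf E}
\newcommand\p{\partial}
\newcommand\ol{\overline}
\newcommand\sm{\setminus}
\newcommand\SLEk{SLE$_\kappa$}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator\dist{dist}

\title{A short proof of the escape estimates for SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform escape estimates of Field and Lawler
for chordal, radial and two-sided radial \SLEk.
It uses one supermartingale and one average over concentric circles.
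The proof works for all $\kappa<8$, which extends the original range $\kappa\le4$.
\end{abstract}

\section{Introduction}

This paper concerns the probability that a Schramm--Loewner evolution (\SLEk)
which has nearly reached its target moves far away from it again.
We treat chordal \SLEk, whose target is on the boundary;
radial \SLEk, whose target is in the interior;
and two-sided radial \SLEk, which is chordal \SLEk\ conditioned to visit an
interior target and stopped there.

Convergence of the curve to its target was proved by Rohde and Schramm \cite{RS}
in the chordal case and by Lawler \cite{Lcont} in the other two.
For $\kappa\le4$, Field and Lawler \cite{FL} proved quantitative versions that are
uniform in the past of the curve. They left open whether the chordal bound holds for
$4<\kappa<8$. Escape estimates of this kind have since been used for large deviations
and for multiradial SLE \cite{AP,AHP}.

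To state the results, fix
\[
0<\kappa<8,\qquad a=\frac2\kappa,\qquad \beta=4a-1>0 .
\]
Write $\Half$ for the upper half-plane, $\D$ for the unit disk,
$C_r=\{|z|=e^{-r}\}$ and $\gamma_t=\gamma[0,t]$.
The letter $c$ stands for a positive finite constant that depends on $\kappa$ alone
and may change from line to line.

\begin{theorem}\label{thm1}
Let $\gamma$ be chordal \SLEk\ in $\Half$ from $0$ to $\infty$, and let $T$ be its
hitting time of $C_0$. For all $r>0$,
\[
\Prob\{\gamma[T,\infty)\cap C_r\ne\emptyset\mid\gamma_T\}\le c\,e^{-\beta r}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\gamma$ be radial \SLEk\ in $\D$ from $1$ to $0$, and let $\tau_r$ be its
hitting time of $C_r$. For all $0<s<r$,
\begin{equation}\label{radial-escape}
\Prob\{\gamma[\tau_r,\infty)\cap C_s\ne\emptyset\mid\gamma_{\tau_r}\}
\le c\,e^{-\beta(r-s)/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
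The bound \eqref{radial-escape} also holds for two-sided radial \SLEk\ in $\D$
from $1$ to $e^{2i\theta}$ through $0$, stopped at $0$.
The constant does not depend on $\theta\in(0,\pi)$.
\end{theorem}

For $\kappa\le4$ these are Theorems 1.1--1.3 of \cite{FL}.
The proof there has two parts, and we replace both.

The first part bounds the probability of hitting one crosscut.
In \cite{FL} the chordal and radial bounds are imported from \cite{AK} and \cite{Lcont}.
The two-sided radial bound takes up the longest section of that paper. It is proved by
comparison with chordal SLE up to a stopping time, in two geometric cases, followed by an
iteration over scales. We obtain all three bounds, for infinite time, from one
application of It\^o's formula. The computation is a perturbation of the familiar
boundary local martingale $(g_t'(x)/(g_t(x)-U_t))^\beta$; see for instance \cite{SZ}.

The second part deals with the infinitely many crosscuts in which a circle may meet the
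slit domain. In \cite{FL} their excursion measures are added up using a reflection
argument for Brownian motion. This gives a bound on probabilities only when $\beta\ge1$,
that is, $\kappa\le4$. We average over the radius of the circle instead.
This takes a few lines, works for every $\beta>0$, and needs neither excursion measure
nor the Beurling estimate.

The geometric input is classical: it is Teichm\"uller's proof of the Ahlfors distortion
theorem \cite[Chapter 4]{Ahl}. Teichm\"uller's theorem and reflection are applied to a
single crosscut for radial SLE by Mackey and Zhan \cite{MZ}, and our choice of separating
crosscuts is the one in \cite{Ahl,RZ}. Kemppainen and Smirnov \cite{KS} use extremal
length to control all unforced crossings of an annulus at once, with an unspecified
exponent. What we add are the averaging in Proposition~\ref{escape} and the
supermartingale of Section~\ref{sec:ito}.

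\section{Definitions and notation}\label{sec:def}

Let $W$ be a standard Brownian motion. Chordal \SLEk\ is defined by
\[
\p_tg_t(z)=\frac a{g_t(z)-U_t},\qquad g_0(z)=z,\qquad U=-W.
\]
In the disk we use the coordinate $z\mapsto e^{2iz}$, $z\in\ol\Half$, in which the
Loewner equation reads
\[
\p_tL_t(z)=a\cot(L_t(z)-U_t),\qquad L_0(z)=z .
\]
Radial \SLEk\ has $U=-W$. Two-sided radial \SLEk\ has
\[
-dU_t=a\cot\Theta_t\,dt+dW_t,\qquad U_0=0,\qquad \Theta_t=L_t(\theta)-U_t .
\]
Here $d\Theta_t=2a\cot\Theta_t\,dt+dW_t$, and $\Theta$ stays in $(0,\pi)$ because $2a>1/2$.

To treat the three cases together, let $\U$ be the standard domain ($\Half$ or $\D$)
and $o$ the starting point ($0$ or $1$). We use only the following basic facts about
SLE \cite{RS,Lbook,Lcont}. Each process is generated by a continuous curve $\gamma$ and
has the domain Markov property. The unswallowed domain $D_t$ at time $t$ has locally
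connected boundary, and $\gamma[t,\infty)\subset\ol{D_t}$.
A point of $\ol\U$ is not visited before it is swallowed, that is, while the Loewner
flow started from it exists.

We also use Teichm\"uller's modulus theorem \cite[Chapter 4]{Ahl}.
Suppose that a ring domain, conformally equivalent to $\{1<|w|<e^M\}$,
separates two distinct points $y,y'$ from the pair $o,\infty$. Then
\begin{equation}\label{teich}
e^M\le16\Bigl(1+\frac{|y-o|}{|y'-y|}\Bigr).
\end{equation}

The following setting is in force in Sections \ref{sec:escape} and \ref{sec:ahlfors}.
Let $D\subset\C$ be a simply connected domain with locally connected boundary, so that a
conformal map $f:\U\to D$ extends continuously to $\ol\U$ in the spherical metric.
Let $\gamma=f\circ\gamma^0$, where $\gamma^0$ is one of the three curves in $\U$.
We assume that there is a curve $\tilde\gamma$ in $D\cap\ol\D$ whose preimage under $f$
joins $o$ to the target of $\gamma^0$.

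For $u>0$, let $S_u$ be the set of components of $D\cap\{|z|=e^u\}$.
These are crosscuts of $D$, since the complement of $D$ in the sphere joins
$f(o)\in\ol\D$ to $\infty$. For $\xi\in S_u$, let $\omega(\xi)$ be the angle it subtends
at the origin and $\hat\xi$ the closure of $f^{-1}(\xi)$.
We say that $\gamma$ \emph{meets} $\xi$ if $\gamma^0$ intersects $\hat\xi$.
(Including the endpoints matters only for $\kappa>4$.)

A point $\zeta\in D$ with $|\zeta|>e^\ell$ selects one crosscut from each $S_u$,
$0<u\le\ell$, as follows. Let $\Omega_u$ be the component of $D\cap\{|z|<e^u\}$ that
contains $\tilde\gamma$. Its boundary in $D$ consists of crosscuts from $S_u$. As $D$ is
simply connected, each of them cuts off its own component of $D\sm\ol{\Omega_u}$.
Let $\xi_u=\xi_u(\zeta)$ be the one that cuts off $\zeta$.
Since $\Omega_u$ increases with $u$, the crosscut $\xi_u$ separates $\xi_t$ from
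$\tilde\gamma$ whenever $u<t$.
A compact subarc of $\xi_u$, moved slightly inward, lies on the corresponding $\xi_{u'}$.
So $u\mapsto\omega(\xi_u)$ is lower semicontinuous from the left, hence measurable,
and we may put
\[
\Lambda(t)=\int_0^t\frac{du}{\omega(\xi_u)},\qquad 0<t\le\ell .
\]

\section{From the boundary exponent to escape estimates}\label{sec:escape}

The probabilistic input is a boundary estimate that holds for all three curves.

\begin{proposition}\label{boundary}
Let $\gamma^0$ be chordal, radial or two-sided radial \SLEk\ in $\U$.
For all $y\in\p\U\sm\{o,\infty\}$ and $\epsilon>0$,
\[
\Prob\{\dist(y,\gamma^0)<\epsilon\,|y-o|\}\le c\,\epsilon^\beta .
\]
\end{proposition}

The proof is in Section~\ref{sec:ito}. In Section~\ref{sec:ahlfors} we transfer the
estimate to $D$, where it takes the following form.

\begin{lemma}\label{one-crosscut}
For every $\zeta\in D$ with $|\zeta|>e^\ell$ and every $0<t\le\ell$, we have
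$\Lambda(t)<\infty$ and
\[
\Prob\{\gamma\text{ meets }\xi_t\}\le c\,e^{-\pi\beta\Lambda(t)} .
\]
\end{lemma}

A union bound over the crosscuts of one circle is not enough, because there may be very
many short ones. However, if $\omega(\xi_u)$ is small for many $u$, then $\Lambda$ is
large. Averaging over the radius takes advantage of this.

\begin{proposition}\label{escape}
Suppose that $\sum_{\xi\in S_u}\omega(\xi)\le\alpha$ for all $u>0$. Then for all $\ell>0$,
\[
\Prob\Bigl\{\sup_t|\gamma(t)|\ge e^\ell\Bigr\}\le c\,e^{-\pi\beta\ell/\alpha}.
\]
\end{proposition}

\begin{proof}
We may assume that $\ell>\alpha$. Since the right side is continuous in $\ell$, it is
enough to consider the event $G=\{\sup_t|\gamma(t)|>e^\ell\}$. Define
\[
V=\int_{\ell-\alpha}^{\ell}\ \sum_{\xi\in S_u}\omega(\xi)\,
\frac{1\{\gamma\text{ meets }\xi\}}{\Prob\{\gamma\text{ meets }\xi\}}\,du ,
\]
with $0/0=0$ and $1/0=\infty$. This is the area integral, in logarithmic coordinates,
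of a Borel function of the point and the curve. By Fubini's theorem, $\E[V]\le\alpha^2$.

On $G$ there is a point $w$ of $\gamma^0$ with a connected neighborhood in $\ol\U$ on
which $|f|>e^\ell$. Take $\zeta\in D$ in the image of this neighborhood, and let
$\xi_u=\xi_u(\zeta)$. Each $\hat\xi_u$ separates $w$ from $o$, so $\gamma$ meets every
$\xi_u$. Keeping only these terms in $V$ and applying Lemma~\ref{one-crosscut}, we get
\[
\int_{\ell-\alpha}^\ell\omega(\xi_u)\,e^{\pi\beta\Lambda(u)}\,du\le c\,V .
\]
On the other hand, $\Lambda'(u)=1/\omega(\xi_u)\ge1/\alpha$ for almost every $u$, so
\[
\int_{\ell-\alpha}^\ell\frac{e^{-\pi\beta\Lambda(u)}}{\omega(\xi_u)}\,du
\le\frac{e^{-\pi\beta\Lambda(\ell-\alpha)}}{\pi\beta}\le c\,e^{-\pi\beta\ell/\alpha}.
\]
By the Cauchy--Schwarz inequality, the product of these two integrals is at least
$\alpha^2$. Thus $\alpha^2\le c\,V e^{-\pi\beta\ell/\alpha}$ on $G$,
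and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}--\ref{thm3}]
Condition on the curve up to time $T$ or $\tau_r$. The rest of it is an SLE of the same
type in $D_T$ or $D_{\tau_r}$. The tip has just been visited for the first time, so
removing it does not disconnect the union of $\p\U$ and the past of the curve.
Hence the tip is a single prime end of the remaining domain.

In the chordal case, let $D$ be the image of $D_T$ under $z\mapsto-1/z$.
Then $\Half\cap\D\subset D\subset\Half$, and we take for $\tilde\gamma$ any curve in
$\Half\cap\D$ from the image of the tip to $0$.
Apply Proposition~\ref{escape} with $\alpha=\pi$ and $\ell=r$.

In the other two cases, let $D=e^rD_{\tau_r}$. Then $\D\subset D$, and we take for
$\tilde\gamma$ the radius from the image of the tip to $0$.
Apply Proposition~\ref{escape} with $\alpha=2\pi$ and $\ell=r-s$.
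\end{proof}

\section{Proof of Lemma \ref{one-crosscut}}\label{sec:ahlfors}

Let $y$ be an endpoint of $\hat\xi_t$, and let $y'$ be a point of $\hat\xi_t$ farthest
from $y$. Since $|f|=e^t>1$ on $\hat\xi_t$, this set contains neither $o$ nor $\infty$.
Put $\epsilon=|y'-y|/|y-o|$. We will show that
\begin{equation}\label{distortion}
e^{\pi\Lambda(t)}\le16\,(1+1/\epsilon).
\end{equation}
This gives $\Lambda(t)<\infty$. If $e^{\pi\Lambda(t)}\ge32$, it also gives
$\epsilon\le32\,e^{-\pi\Lambda(t)}$, and the lemma follows from
Proposition~\ref{boundary} with $2\epsilon$ in place of $\epsilon$.
If $e^{\pi\Lambda(t)}<32$, the lemma is trivial.

For $0<u\le t$, let $\Gamma_u$ be the Jordan curve formed by $\hat\xi_u$ and its
reflection in $\p\U$. Let $K$ be the union of the closure of $f^{-1}(\tilde\gamma)$ and
its reflection; this is a continuum containing $o$ and $\infty$.
The sets $K$ and $\Gamma_u$, $0<u\le t$, are pairwise disjoint, as the values of $|f|$
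show. For $u<t$ the curve $\Gamma_u$ separates $\Gamma_t$ from $K$.
It therefore lies in the ring domain between $\Gamma_t$ and $K$ and winds once around it.

Map this ring conformally onto $\{1<|w|<e^M\}$, and give it the metric $|dw|/|w|$.
Its area is then $2\pi M$, and each $\Gamma_u$ with $u<t$ has length at least $2\pi$.
Extend the metric by zero outside the ring, and transport it to $D$, once from $\U$ and
once from the reflection of $\U$. Call the resulting densities $\lambda_1$ and
$\lambda_2$ in the coordinates $z=e^{u+iv}$. By the Cauchy--Schwarz inequality,
\[
4\pi^2\le\Bigl(\int_{\xi_u}(\lambda_1+\lambda_2)\,dv\Bigr)^2
\le2\,\omega(\xi_u)\int_{\xi_u}(\lambda_1^2+\lambda_2^2)\,dv .
\]
Dividing by $2\omega(\xi_u)$ and integrating over $0<u<t$ gives
$2\pi^2\Lambda(t)\le2\pi M$. The ring separates $y,y'$ from $o,\infty$,
so \eqref{distortion} follows from \eqref{teich}.\qed

\section{Proof of Proposition \ref{boundary}}\label{sec:ito}

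The idea is to enclose the image of a small half-disk under the Loewner flow in a disk
whose radius $\Delta_t$ solves an explicit differential equation. We then show that
$\Delta_t$ is unlikely ever to be comparable to the distance from that disk to the
driving point. We may assume that $\epsilon<1/40$.
We give the argument in $\D$ and indicate at the end how it shortens in $\Half$.

Write $y=e^{2ix}$ with $0<x<\pi$, so that $|y-1|=2\sin x$. The points of $\ol\D$ at
distance less than $\epsilon|y-1|$ from $y$ lie in the image, under $z\mapsto e^{2iz}$, of
\[
N=\{z\in\ol\Half:|z-x|<2\epsilon\sin x\}.
\]
Let $X_t=L_t(x)-U_t$, and let $T_x$ be the exit time of $X$ from $(0,\pi)$.
Omitting the subscript $t$, define $\Delta$ and $A$ by
\[
\p_t\log\Delta=-a\,(1-10A)\csc^2X,\qquad A=\frac\Delta{\sin X},\qquad A_0=2\epsilon .
\]
Let $\rho$ be the first time before $T_x$ at which $A=1/20$, with $\rho=\infty$ if there
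is none. All computations below are for $t<\rho\wedge T_x$.

\medskip\noindent
{\bf Step 1: if $\rho=\infty$, the curve avoids the image of $N$.}
For complex $\delta$ with $|\delta|\le\frac12\sin X$ we have
$|\sin(X+\delta)|\ge\frac12\sin X$, and so $|\cot''(X+\delta)|\le20\csc^3X$.
Taylor's formula gives
\begin{equation}\label{taylor}
\Re\frac{\cot(X+\delta)-\cot X}{\delta}
\le-\Bigl(1-\frac{10|\delta|}{\sin X}\Bigr)\csc^2X .
\end{equation}
Apply this to $\delta=L_t(z)-L_t(x)$, where $z\in N\sm\{x\}$. It shows that
$\p_t\log|\delta|\le\p_t\log\Delta$ as long as $|\delta|\le\Delta$.
Since $|\delta_0|<\Delta_0$, we have $|\delta|<\Delta\le\frac1{20}\sin X$ throughout.
As $L_t(z)-U_t=X+\delta$, it follows that on $\{\rho=\infty\}$ every point of $N$ is
swallowed exactly at time $T_x$. So the image of $N$ is not visited before $T_x$.
If $T_x<\infty$, then this relatively open set is disjoint from $D_{T_x}$, hence from its
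closure, and it is not visited at or after $T_x$ either.

It remains to prove that $\Prob\{\rho<\infty\}\le c\,\epsilon^\beta$.

\medskip\noindent
{\bf Step 2: the drift of $\log A$.}
In the radial case, set $\Theta=X$. In both cases we then have
\[
dX=a\cot X\,dt-dU,\qquad d\Theta=a\cot\Theta\,dt-dU .
\]
Put $\sigma=\cot X$ and $\psi=\max\{0,-\cot X\cot\Theta\}$.
It\^o's formula and $\csc^2X=1+\sigma^2$ give
\begin{equation}\label{logA}
d\log A=\Bigl[\Bigl(10aA-\frac\beta2\Bigr)\sigma^2+R\Bigr]dt-\sigma\,dW ,
\end{equation}
where $R=\frac12-a+10aA-a\cot X\cot\Theta$, the last term being absent in the radial
case. Since $10A\le1/2$ and $a>1/4$,
\begin{equation}\label{R}
R\le\tfrac12+a\psi\le3a\max\{1,\psi\}.
\end{equation}

\medskip\noindent
{\bf Step 3: a decreasing process that cancels $R$.}
Let $\phi=(\Theta-X)/2$ and $B=\Delta/\cos\phi$. The Brownian term cancels in $\phi$, and
\[
\p_t\log\frac1{\cos\phi}=\frac a2\tan\phi\,(\cot\Theta-\cot X)
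=-\frac{a\sin^2\phi}{\sin X\sin\Theta}\le-a\psi ,
\]
because $\sin^2\phi+\cos X\cos\Theta=\cos^2\frac{X+\Theta}2\ge0$. Hence
\begin{equation}\label{logB}
\p_t\log B\le-\frac a2\,(\csc^2X+\psi).
\end{equation}
The ratio $J=B/A=\sin X/\cos\phi$ satisfies
\begin{equation}\label{J}
J\le2,\qquad J\,(\csc^2X+\psi)\ge\max\{1,\psi\}.
\end{equation}
To see this, use the identity $\sin X+\sin\Theta=2\sin\frac{X+\Theta}2\cos\phi$.
It gives $J\le2$ at once, and clearly $J\csc^2X\ge1$.
If $\psi>0$, then $X$ and $\Theta$ lie on opposite sides of $\pi/2$, so the identity
gives $\cos\phi\le\sin X+\sin\Theta$. Therefore
$\psi/J\le\psi+\psi\sin\Theta/\sin X\le\psi+\csc^2X$, which proves \eqref{J}.

Let $p=\min\{1,\beta\}$; for $\kappa\le4$ this is just $p=1$.
Since $J\le2$, we have $B^p=J^pA^p\ge JA^p/2$.
Combining \eqref{logB}, \eqref{J} and \eqref{R}, we get
\[
\p_tB^p\le-\frac{pa}4\,A^p\max\{1,\psi\}\le-\frac p{12}\,A^pR .
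\]
By \eqref{logA}, the process $Q=A^p+12B^p$ therefore satisfies
\begin{equation}\label{Q}
dQ=\mu\,dt-pA^p\sigma\,dW,\qquad
\mu\le pA^p\sigma^2\Bigl(10aA-\frac{\beta-p}2\Bigr),
\end{equation}
and $A^p\le Q\le25A^p$.

\medskip\noindent
{\bf Step 4: the supermartingale.}
Let
\[
F(q)=\int_0^q v^{\beta/p-1}e^{-20av/p}\,dv,
\qquad\text{so that}\qquad
\frac{F''(q)}{F'(q)}=\frac{\beta-p}{pq}-\frac{20a}p .
\]
By \eqref{Q}, the drift of $F(Q)$ is at most
\[
F'(Q)\,pA^p\sigma^2
\Bigl[10a\,(A-A^p)+\frac{\beta-p}2\Bigl(\frac{A^p}Q-1\Bigr)\Bigr].
\]
This is nonpositive, since $A\le A^p\le Q$ and $p\le\beta$.
So $F(Q)$ is a nonnegative local supermartingale. Stop it at the earliest of $\rho$, $n$
and the first time that $\sin X\sin\Theta\le1/n$, and let $n\to\infty$. This yields
\[
F(20^{-p})\,\Prob\{\rho<\infty\}\le F(Q_0)\le Q_0^{\beta/p}\le c\,\epsilon^\beta ,
\]
with $c$ independent of $x$ and $\theta$. The radial and two-sided radial cases are proved.

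\medskip
In the chordal case, take $x=y>0$ by symmetry. Let $X=g_t(x)-U_t$, and let $T_x$ be its
hitting time of $0$. In the definitions and in Step 1, replace $L_t$ by $g_t$,
$\sin z$ by $z$, and both $\cot z$ and $\csc z$ by $1/z$; then \eqref{taylor} still holds.
Equation \eqref{logA} holds with $\sigma=1/X$ and $R=0$. So Step 3 is not needed:
$Q=A^p$ satisfies \eqref{Q}, and Step 4 applies, with the localization $X\le1/n$.\qed

\begin{thebibliography}{99}

\bibitem{AHP}
O.~Abuzaid, V.~O.~Healey and E.~Peltola.
Multiradial Schramm--Loewner evolution: Infinite-time large deviations and transience.
arXiv:2604.13387.

\bibitem{AP}
O.~Abuzaid and E.~Peltola.
Large deviations of SLE(0+) variants in the capacity parameterization.
arXiv:2503.02795.

\bibitem{Ahl}
L.~V.~Ahlfors.
\emph{Conformal Invariants: Topics in Geometric Function Theory}.
McGraw-Hill, New York, 1973.

\bibitem{AK}
T.~Alberts and M.~J.~Kozdron.
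Intersection probabilities for a chordal SLE path and a semicircle.
\emph{Electron. Commun. Probab.}, 13:448--460, 2008.

\bibitem{FL}
L.~S.~Field and G.~F.~Lawler.
Escape probability and transience for SLE.
\emph{Electron. J. Probab.}, 20, no.~10, 1--14, 2015. arXiv:1407.3314.

\bibitem{KS}
A.~Kemppainen and S.~Smirnov.
Random curves, scaling limits and Loewner evolutions.
\emph{Ann. Probab.}, 45:698--779, 2017. arXiv:1212.6215.

\bibitem{Lbook}
G.~F.~Lawler.
\emph{Conformally Invariant Processes in the Plane}.
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Lcont}
G.~F.~Lawler.
Continuity of radial and two-sided radial SLE at the terminal point.
\emph{Contemp. Math.}, 590:101--124, 2013. arXiv:1104.1620.

\bibitem{MZ}
B.~Mackey and D.~Zhan.
Multipoint estimates for radial and whole-plane SLE.
arXiv:1710.04261.

\bibitem{RZ}
M.~A.~Rezaei and D.~Zhan.
Higher moments of the natural parameterization for SLE curves.
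arXiv:1412.3700.

\bibitem{RS}
S.~Rohde and O.~Schramm.
Basic properties of SLE.
\emph{Ann. of Math. (2)}, 161:883--924, 2005.

\bibitem{SZ}
O.~Schramm and W.~Zhou.
Boundary proximity of SLE.
\emph{Probab. Theory Related Fields}, 146:435--450, 2010.

\end{thebibliography}

\end{document}
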